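\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Shadow bands at arbitrary coupling and correlation length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact spectral function along the zone diagonal of a cuprate in
a model of static, fixed-amplitude short-range order at $(\pi,\pi)$. The
solution covers Heisenberg and easy-plane spin fluctuations and a lattice
distortion with antiphase boundaries, at any coupling and any correlation
length $\xi$. When the main and shadow peaks are resolved, it reduces to a
closed formula. We find that a growth of the shadow/main height ratio with
binding energy also occurs for a purely structural shadow. The origin of the
shadow shows instead in its excess width $\delta$, which obeys
$(1-w)/(1+w)\le\xi\delta\le(1+w)/(1-w)$, where $w$ is the ratio of the peak
areas. The lattice distortion attains the lower bound and continuously rotating
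spins attain the upper one, so their excess widths vary with energy in opposite
directions.
\end{abstract}
\maketitle

Whether antiferromagnetic correlations survive in a metal is often judged from
the presence of a shadow band, a copy of the quasiparticle band displaced by
$Q=(\pi,\pi)$~\cite{ks,aebi}. A $c(2\times2)$ lattice distortion also produces
such a copy. Three properties of the photoemission line have been used to tell
the two apart: (i) the energy dependence of the ratio $R$ of the shadow and main
peak heights; (ii) the dispersions and areas of the two peaks; (iii) their
widths. La Rosa et al.~\cite{larosa} found that $R$ rises with binding energy in
overdoped Bi2212. They took this as evidence for spin fluctuations, although the
weak-coupling theory~\cite{chu} did not explain why the shadow peak disperses.
Vilk~\cite{vilk} found that a dispersing magnetic shadow requires quasistatic
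fluctuations. Koitzsch et al.~\cite{koitzsch} later observed equal dispersions,
equal widths and a constant area ratio, and the polarization analysis of Mans et
al.~\cite{mans} established that the shadow in Bi2212 is structural.

It remains unsettled what the line shape itself can reveal. At one loop, static
magnetic and structural fields with the same correlation function give the same
self-energy~\cite{lra}, so any difference must come from higher orders. These
are usually summed by the continued fraction of Sadovskii~\cite{sad}, which
Schmalian et al.~\cite{sps} extended to spin fluctuations.
Tchernyshyov~\cite{tch} showed that this summation fails already in fourth order
if the two coupled states have opposite velocities. That is the case on the zone
diagonal, where shadow bands are measured. In this geometry the density of
states is known exactly for a two-valued field~\cite{cdm} and for a diffusing
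phase~\cite{bk}. The Green function has been studied analytically for white
noise~\cite{sfg} and for an ensemble of single plane waves~\cite{toy}, and other
cases have been treated numerically~\cite{mm}. A recent exact
solution~\cite{sad26} concerns a field that is random in time. We know of no
exact spectral function for an ergodic static field with finite correlation
length in this geometry, and of no exact density of states for Heisenberg spins.

Here we find the spectral function for a family of fields that includes the
Heisenberg, easy-plane and structural cases. It shows that properties (i) and
(ii) do not distinguish static magnetic from structural order, and it turns
(iii) into a quantitative test. We first state the results and then derive them.

We measure the momentum $k$ along the diagonal from $Q/2$, where the band
crosses its shadow at an energy $\epsilon_0$. We linearize the dispersion and
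set the velocity to unity. The transverse coordinate is then only a parameter,
and
\begin{equation}
H=-i\tau_z\partial_x+\Delta\,\tau_x\,n(x),\qquad
n={\bf n}\cdot\boldsymbol\sigma,\qquad |{\bf n}|=1 .
\label{H}
\end{equation}
The matrices $\tau$ act on the two branches, labeled 1 and 2, and $\sigma$ acts
on spin. Other interactions enter through a local self-energy, as
$z=\omega-\Sigma(\omega)-\epsilon_0=E+i\Gamma$ with $\Gamma>0$. We want
$A=-{\rm Im}\,G/\pi$, where
\[
G(k)=\int dx\,e^{-ikx}\langle{\cal G}_{11}(x,0)\rangle,\qquad
{\cal G}=(z-H)^{-1}.
\]
Brackets denote the ensemble average of half the spin trace.

The staggered field ${\bf n}(x)$ is a stationary, reversible Markov process on
the unit sphere~\cite{hunt} with generator $-\Lambda$, where
\begin{equation}
\Lambda=\kappa\int\mu(d\theta)\frac{1-S_\theta}{1-\cos\theta},\qquad
\lambda_\ell=\kappa\int\mu(d\theta)\frac{1-P_\ell(\cos\theta)}{1-\cos\theta}.
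\label{Lam}
\end{equation}
Here $\kappa=1/\xi$, $S_\theta$ averages over the directions at an angle
$\theta$ from ${\bf n}$, and $\mu$ is any probability measure on $[0,\pi]$. At
$\theta=0$ the integrands are defined as limits. The number $\lambda_\ell$ is
the eigenvalue of $\Lambda$ on spherical harmonics of degree $\ell$. For
easy-plane spins the sphere is replaced by a circle, and the Legendre polynomial
$P_\ell$ by the Chebyshev polynomial, here and below.

Since $\lambda_1=\kappa$, all these fields have the same correlation function,
$e^{-|x|/\xi}$. They differ in the angles through which the order parameter
turns. If $\mu$ is concentrated at $\theta=0$, the spins rotate continuously, as
in the thermal state of a classical Heisenberg or $XY$ chain. Intermediate
angles describe magnetic domain walls. If $\mu$ is concentrated at $\theta=\pi$,
then ${\bf n}(x)=\pm{\bf n}_0$, and each spin projection on ${\bf n}_0$ sees a
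scalar potential $\pm\Delta$. This is the structural case, a $c(2\times2)$
distortion with randomly placed antiphase boundaries.

Our first result is written in terms of polynomials in two commuting variables,
$X=\rho e^{i\alpha}$ and $Y=\rho e^{-i\alpha}$. Those of degree $d$ are spanned
by $\rho^dP_\ell(\cos\alpha)$ and $\rho^d\sin\alpha\,P_\ell'(\cos\alpha)$ with
$\ell=d,d-2,\dots$. Let $\Pi_\ell$ project on the terms with index $\ell$, let
$\Lambda=\sum\lambda_\ell\Pi_\ell$, and put
\begin{equation}
M=2z(X\partial_X+Y\partial_Y)
-\Delta\left[(1+X^2)\partial_X+(1+Y^2)\partial_Y\right]+i\Lambda .
\label{M}
\end{equation}
Define a linear functional $m$ and a series $K$ by
\begin{equation}
m[1]=1,\qquad m[Mf]=0\ \ \mbox{for all }f,\qquad
K=\sum_{d,\ell}m_{d\ell}\,\Pi_\ell X^d,
\label{mK}
\end{equation}
where $m_{d\ell}=m[\rho^dP_\ell(\cos\alpha)]$. Then, for all $\Delta$, $\xi$,
$\mu$, $E$, real $k$ and $\Gamma>0$,
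\begin{equation}
G(k)=m\!\left[(M+z-k-\Delta X)^{-1}K\right]
+m\!\left[(M-z+k+\Delta/X)^{-1}(K-1)\right].
\label{exact}
\end{equation}
The second operator acts on polynomials divisible by $X$. Each operator changes
the degree by at most one, so Eqs.~(\ref{mK}) and (\ref{exact}) are matrix
continued fractions. They are evaluated by discarding all monomials of degree
above $D$. We prove below that the resulting finite systems have unique
solutions for all large $D$, and that the error in $G$ is $O(\varrho^D)$ for
every $\varrho>r_*$, where
\[
r_*=\left(\sqrt{\Delta^2+\Gamma^2}-\Gamma\right)/\Delta<1 .
\]

On the sphere, the Legendre recurrences turn Eq.~(\ref{mK}) into
\begin{align}
(2\ell+1)(2dz+i\lambda_\ell)\,m_{d\ell}
={}&\Delta(\ell+1)\left[(d-\ell)m_{d-1,\ell+1}+(d+\ell)m_{d+1,\ell+1}\right]
\nonumber\\
&+\Delta\ell\left[(d+\ell+1)m_{d-1,\ell-1}+(d-\ell-1)m_{d+1,\ell-1}\right].
\label{rec}
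\end{align}
On the circle, which also contains the structural case, only powers of $X$
appear. With $m_d=m[X^d]$ we then have the scalar equations
\begin{gather}
(2dz+i\lambda_d)\,m_d=d\Delta\,(m_{d-1}+m_{d+1}),\label{rec2}\\
G(k)=\sum_{d,d'\ge0}\left[m_d\,(J-k)^{-1}_{dd'}\,m_{d'}
+m_{d+1}(J'+k)^{-1}_{dd'}\,m_{d'+1}\right].\label{planar}
\end{gather}
The matrix $J$ is symmetric and tridiagonal, with $J_{dd}=(2d+1)z+i\lambda_d$
and $J_{d,d+1}=-(d+1)\Delta$, and $J'$ has $\lambda_{d+1}$ in place of
$\lambda_d$. As a check, to order $\Delta^2$ the two sums are
$(z-k)^{-1}+m_1^2(3z-k+i\kappa)/(z-k)^2$ and $m_1^2/(z+k+i\kappa)$, with
$m_1=\Delta/(2z+i\kappa)$. Together they reproduce the one-loop self-energy
$\Delta^2/(z+k+i\kappa)$ of Ref.~\cite{lra}.

Our second result is a closed form for well resolved peaks. For $|E|>\Delta$ let
\[
p=E\sqrt{1-\Delta^2/E^2},\qquad a=\frac{\Delta}{E+p},\qquad w=a^2<1 .
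\]
Then, on both the sphere and the circle,
\begin{equation}
G(k)=\frac1{1-w}\left[\frac1{p-k+i\gamma_m}+\frac w{p+k+i\gamma_s}\right]+O(1),
\label{two}
\end{equation}
where $\gamma_m=\gamma_0+w\gamma$, $\gamma_s=\gamma_0+\gamma$, and
\begin{equation}
\gamma_0=\Gamma\,\frac{1+w}{1-w},\qquad
\gamma=\kappa\int\mu(d\theta)\,\frac{1+w}{1-2w\cos\theta+w^2}.
\label{gam}
\end{equation}
The remainder stays bounded as $\xi\to\infty$ at fixed $E$, $\Delta$ and
$\Gamma\xi$, uniformly in $\mu$ and in $|k|\le2|p|$, whereas both peaks have
heights of order $\xi$. The coupling $\Delta/|E|$ need not be small.

Three consequences follow from Eq.~(\ref{two}). First, the peaks lie at
$k=\pm p$ and their areas are in the ratio $w$, whatever the origin of the
field. Property (ii) therefore carries no information on $\mu$.

Second, the ratio of the heights is
\begin{equation}
R=w\,\frac{\gamma_0+w\gamma}{\gamma_0+\gamma}.
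\label{R}
\end{equation}
At fixed $E$ it rises from $w^2$ to $w$ as the damping grows. For
$w\gamma\ll\gamma_0\ll\gamma$, the height of the shadow peak does not depend on
$\Gamma$, while that of the main peak falls as $1/\Gamma$. In a Fermi liquid
this gives $R\propto\omega^2$ as long as $E$ changes little. These are the
features from which Ref.~\cite{larosa} inferred a magnetic origin. We see that a
lattice distortion with antiphase boundaries has all of them, together with a
dispersing shadow peak.

Third, the excess half-width of the shadow peak in momentum is
\begin{equation}
\delta\equiv\gamma_s-\gamma_m
=\frac1\xi\int\mu(d\theta)\,\frac{1-w^2}{1-2w\cos\theta+w^2}.
\label{delta}
\end{equation}
The damping $\Gamma$ has dropped out. The integrand decreases strictly with
$\theta$, and $(1-w)/(1+w)=p/E$. Hence
\begin{equation}
\frac{|p|}{\sqrt{p^2+\Delta^2}}=\frac{1-w}{1+w}\ \le\ \xi\delta\ \le\
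\frac{1+w}{1-w}=\frac{\sqrt{p^2+\Delta^2}}{|p|}.
\label{bounds}
\end{equation}
Equality holds on the left only for antiphase boundaries, and on the right only
for continuous rotation. As the separation $2|p|$ of the peaks grows, the excess
width thus \emph{increases} for a structural shadow and \emph{decreases} for
continuously rotating spins. This test requires neither intensities nor a model
for $\Sigma(\omega)$.

The one-loop self-energy gives $\xi\delta=1$ and misses the effect, however
large $\xi$ is. At $w=0.2$ the two ends of Eq.~(\ref{bounds}) already differ by
a factor of $2.25$. The left inequality is the sharp form of the width argument
of Ref.~\cite{koitzsch}, since it converts an upper limit on $\delta$ into a
lower limit on $\xi$ at any coupling. Furthermore,
$\xi\delta=1+2\sum_{j\ge1}w^j\int\mu(d\theta)\cos j\theta$. The function
$\delta(w)$ on any interval therefore determines $\xi$ and the whole
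distribution $\mu$.

A weaker distinction persists at every $\xi$. By Eq.~(\ref{green}) below,
$i\langle{\cal G}_{11}(0^+,0)\rangle=m[K]$, and $|m_{d\ell}|\le r_*^d$. For
$z\to i\infty$, $m[K]$ equals $1+m_{11}^2+(4m_{22}^2-m_{20}^2)/3$ on the sphere
and $1+m_1^2+m_2^2$ on the circle, up to $O(z^{-6})$. The leading terms,
$1+\Delta^2/(2z+i\kappa)^2$, fix $\Delta$ and $\xi$. Equations (\ref{rec}) and
(\ref{rec2}) with $d=1,2$ then give in both cases
\[
m[K]-m[K]_{\rm structural}
=-\frac{i\kappa\Delta^4}{8z^5}\int\mu(d\theta)(1+\cos\theta)+O(z^{-6}).
\]
The only magnetic field in our family with the same $G(k,z)$ as a lattice
distortion is thus the strictly collinear one.

We now derive these results. The starting point is the Riccati equation for the
reflection amplitude, as in the work of Halperin~\cite{halperin} and
Berezinskii~\cite{ber} on scalar potentials. Let $(u_1,u_2)$ be a pair of
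$2\times2$ spin matrices solving $Hu=zu$. Put $s=-x$, $r=u_2u_1^{-1}$ and
$T_s=u_1(0)u_1(-s)^{-1}$. A subscript $s$ will denote the value at $x=-s$. Then
\begin{equation}
\frac{dr}{ds}=2izr-i\Delta(n+rnr),\qquad \frac{dT}{ds}=iT(z-\Delta nr).
\label{ric}
\end{equation}
Let $B$ be the set of matrices $r={\bf r}\cdot\boldsymbol\sigma$ with operator
norm $\|r\|<1$, where ${\bf r}$ is a complex vector, lying in the easy plane if
there is one. Equation (\ref{ric}) preserves this form, because
$rnr=2({\bf n}\cdot{\bf r})r-({\bf r}\cdot{\bf r})n$. The largest singular value
$t$ of $r$ obeys $dt/ds\le-2\Gamma t+\Delta(1-t^2)$. The flux
$u_1^\dagger(1-r^\dagger r)u_1$ has the derivative
$2\Gamma(u_1^\dagger u_1+u_2^\dagger u_2)$, so it grows at least as
$e^{2\Gamma s}$. For $r_0\in B$ we therefore have
\begin{equation}
\|r_s\|\le\max(\|r_0\|,r_*),\qquad
\|T_s\|\le e^{-\Gamma s}(1-\|r_0\|^2)^{-1/2}.
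\label{apriori}
\end{equation}
Two solutions in the same field satisfy
$r_s-r_s'=\sigma_yT_s^{\sf T}\sigma_y\,(r_0-r_0')\,T_s'$, as one checks by
differentiation, and so they merge exponentially. Starting from $x=+\infty$ we
obtain a unique stationary $r$, with $\|r\|\le r_*$. It belongs to the solution
$u$ that decays on the right, and $(n_s,r_s)$ is a stationary Markov process.

The solution that decays on the left defines $\tilde r=u_1u_2^{-1}$, which obeys
the same Riccati equation in the variable $x$. Given $n(x)$, the matrix
$\tilde r(x)$ is independent of the field to the right of $x$ and has the same
distribution as $r(x)$. Matching the two solutions at the source gives, for
$s>0$,
\begin{equation}
{\cal G}_{11}(0,-s)=-iT_s(1-\tilde r_sr_s)^{-1},\qquad
{\cal G}_{22}(0,-s)=-ir_0T_s(1-\tilde r_sr_s)^{-1}\tilde r_s .
\label{green}
\end{equation}
Reflection symmetry gives
$\langle{\cal G}_{11}(-s,0)\rangle=\langle{\cal G}_{22}(s,0)\rangle$. Let
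$K(n,r)$ and $K'(n,r)$ be the averages of $(1-\tilde rr)^{-1}$ and
$(1-\tilde rr)^{-1}\tilde r$ over $\tilde r$ at fixed $n$. Note that $K'r=K-1$.
We obtain
\begin{equation}
G(k)=I_k[K]+I'_{-k}[K'],\qquad
I_k[F]=-i\int_0^\infty ds\,e^{-iks}\langle T_sF(n_s,r_s)\rangle,
\label{GI}
\end{equation}
where $I'$ is defined like $I$, with $r_0T_s$ in place of $T_s$.

Write the generator of $(n_s,r_s)$ as $iM$. It is the sum of $-\Lambda$, acting
on $n$ at fixed $r$, and the derivative along the flow (\ref{ric}). Put
$N=M+z-\Delta nr$, so that $d\langle T_sF\rangle/ds=i\langle T_sNF\rangle$.
Stationarity and integration over $s$ yield
\begin{equation}
\langle MF\rangle=0,\qquad I_k[(N-k)F]=\langle F\rangle,\qquad
I'_k[(N-k)F]=\langle Fr\rangle .
\label{dyn}
\end{equation}
We apply these identities to functions $F$ that are holomorphic in $r\in B$ and
covariant under the spin rotations that preserve the sphere or circle. For such
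functions, derivatives in $n$ can be traded for derivatives in $r$ and bounded
by Cauchy's estimate. Since $\theta^2\le\frac12\pi^2(1-\cos\theta)$,
$\|\Lambda F\|$ is at most a universal constant times $\kappa$ times the largest
second derivative of $F$ along a great circle.

The spin algebra is handled by noting that $X=nr$ and $Y=rn$ commute. Indeed,
$XY=YX={\bf r}\cdot{\bf r}\equiv\rho^2$ and
$X+Y=2{\bf n}\cdot{\bf r}\equiv2\rho\cos\alpha$. At fixed $n$,
Eq.~(\ref{ric}) gives $dX/ds=2izX-i\Delta(1+X^2)$, and the same for $Y$. For a
real unit vector ${\bf r}$ we have
$X-Y=2i({\bf n}\times{\bf r})\cdot\boldsymbol\sigma$, and both
$P_\ell({\bf n}\cdot{\bf r})$ and
$P_\ell'({\bf n}\cdot{\bf r})\,{\bf n}\times{\bf r}$ are harmonics of degree
$\ell$ in ${\bf n}$. On polynomials $f(X,Y)$ the generator is therefore given by
Eq.~(\ref{M}), and $m[f]=\langle f\rangle$ obeys Eq.~(\ref{mK}).

To find $K$, expand $(1-\tilde rr)^{-1}$ in powers of $\tilde rr$. For a real
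unit vector $\tilde{\bf r}$, the term $(\tilde rr)^d$ is $X^d$ with $n$ replaced
by $\tilde r$. Averaging over rotations of $\tilde{\bf r}$ about ${\bf n}$ turns
it into $\sum_\ell P_\ell({\bf n}\cdot\tilde{\bf r})\Pi_\ell X^d$. Homogeneity
extends this identity to complex $\tilde{\bf r}$, and the remaining average
gives the series in Eq.~(\ref{mK}). On functions $f(X,Y)$, $N$ acts as
$M+z-\Delta X$. A function $F=f(X,Y)\,n$ is described by the polynomial
$Fr=Xf$. Right multiplication by $r$ commutes with $\Lambda$, and conjugating
the other terms by $X$ shows that $N$ acts on $Xf$ as $M-z+\Delta/X$. Equations
(\ref{GI}) and (\ref{dyn}) thus give Eq.~(\ref{exact}), once the truncation is
justified.

For this purpose let $(f,g)$ be the average of $\frac12{\rm tr}f^\dagger g$ over
${\bf r}=e^{i\varphi}\hat{\bf r}$, with real $\varphi$ and real unit vectors
$\hat{\bf r}$, and let $\|f\|_2$ be the corresponding norm. Components $f_d$ of
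different degree in $r$ are orthogonal. They obey
\begin{equation}
\|f_d(n,r)\|\le C(d+1)\|r\|^d\|f_d\|_2 .
\label{point}
\end{equation}
For real unit ${\bf r}$ this is the usual bound on a sum of harmonics of degree
at most $d$. A general ${\bf r}$ can be written as
$\frac12\sum_\pm\zeta_\pm({\bf e}_1\pm i{\bf e}_2)$ with real orthonormal
${\bf e}_{1,2}$, and then $\|r\|=\max|\zeta_\pm|$. For $|\zeta_\pm|=1$ it is a
phase times a real unit vector, so Eq.~(\ref{point}) follows from the maximum
principle.

By covariance, averaging over $\hat{\bf r}$ is equivalent to averaging over
${\bf n}$, and so $(f,\Lambda f)\ge0$. The term proportional to $\Delta$ in the
Riccati equation is tangent to the set $\{e^{i\varphi}\hat{\bf r}\}$, where it
reads
\[
\frac{d\varphi}{ds}=-2\Delta\cos\varphi\cos\alpha,\qquad
\frac{d\hat{\bf r}}{ds}=-2\Delta\sin\varphi\,({\bf n}-\hat{\bf r}\cos\alpha).
\]
Its divergence is at most $6\Delta$ in modulus. Integrating by parts, and using
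$\|nr\|=1$ on this set, we find
\begin{equation}
{\rm Im}\,(f,Lf)\ge\sum_d(2d\Gamma-4\Delta)\|f_d\|_2^2 .
\label{gard}
\end{equation}
Here $L$ is any of our three operators: $N-k$ on functions $f(X,Y)$, $N+k$ on
functions $f(X,Y)n$, or $M$ with constant terms removed from both argument and
image.

The truncations $L_D$ have inverses that are uniformly bounded for large $D$. If
they did not, there would be a sequence of normalized polynomials $f^{(D)}$ with
$L_Df^{(D)}\to0$. By Eq.~(\ref{gard}), $\sum_dd\|f^{(D)}_d\|_2^2$ would be
bounded. A subsequence would then converge in norm to some $f\ne0$ with $Lf=0$,
and $f$ would be holomorphic in $B$ by Eq.~(\ref{point}). Now start the process
from any fixed $(n_0,r_0)$. For $L=N\mp k$, $f(n_0,r_0)$ equals the mean of
$e^{\mp iks}T_sf(n_s,r_s)$, which tends to zero by Eq.~(\ref{apriori}). In the
third case $Mf$ is a constant, which vanishes by Eq.~(\ref{dyn}). Then
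$f(n_0,r_0)$ equals the mean of $f(n_s,r_s)$. Since solutions merge,
$f(n_0,r_0)=f(n_0,0)=0$. In each case we reach a contradiction.

A solution of a truncated system therefore has a bounded norm. It solves the
full equation up to a residual whose degree is just above the cutoff. By
Eq.~(\ref{point}) and Cauchy's estimate, this residual is $O(\varrho^D)$ for
$\|r\|\le r_*$. The first identity in Eq.~(\ref{dyn}) now shows that the
truncated value of $m[g]$ differs from $\langle g\rangle$ by
$O(\varrho^D)\|g\|_2$. The truncated $K$ thus has an error $O(\varrho^D)$, since
powers of $D$ can be absorbed in $\varrho$. The other two identities, with
Eq.~(\ref{apriori}), give the same error for $G$. This proves
Eq.~(\ref{exact}).

We turn to Eq.~(\ref{two}), for which we use averaging with corrected test
functions~\cite{psv}. From now on $\Gamma/\kappa$ is fixed. Constants may depend
on this ratio, on $E$ and on $\Delta$, but not on $\kappa$, $\mu$ or $k$. Write
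$M=M_0+M_1$ and $N=N_0+N_1$, where
$M_1=i\Lambda+2i\Gamma\,r\cdot\partial_r$ and $N_1=M_1+i\Gamma$. Introduce
\[
b=(r-an)(1-aX)^{-1},\qquad h=(1-w)(1-aX)^{-1}.
\]
The matrix $b$ is the reflection amplitude of Bloch waves. The map $r\mapsto b$
takes $B$ onto itself, and
$1-b^\dagger b=h^\dagger(1-r^\dagger r)h/(1-w)$ shows that $1-\|b\|$ and
$1-\|r\|$ are comparable. The identities
$2EX-\Delta(1+X^2)=(\Delta/a)(X-a)(1-aX)$ and $\Delta(1/a-a)=2p$ give
\begin{equation}
M_0=2p\,b\cdot\partial_b,\qquad N_0(hf)=p\,h\,(1+2b\cdot\partial_b)f .
\label{fast}
\end{equation}

We first show that $r$ stays away from the boundary of $B$ as $\kappa\to0$.
Consider
\[
V={\rm tr}\left[(1-aX)(1-r^\dagger r)^{-1}(1-aX)^\dagger\right]
=(1-w)\,{\rm tr}\,(1-b^\dagger b)^{-1},
\]
which is comparable to $(1-\|r\|)^{-1}$. The motion generated by $M_0$ only
changes the phase of $b$ and conserves $V$. The damping $dr/ds=-2\Gamma r$
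changes $W=(1-r^\dagger r)^{-1}$ at the rate $-4\Gamma(W^2-W)$. It therefore
contributes at most $-c\Gamma V^2+C\Gamma V$ to $dV/ds$, with $c>0$. Finally,
$V$ is an affine function of ${\bf n}$ with coefficients bounded by $CV$, so
$|\Lambda V^q|\le C_q\kappa V^q$. Stationarity gives
$\langle V^{q+1}\rangle\le C_q\langle V^q\rangle$ for $q\ge1$. These moments are
finite because $\|r\|\le r_*$, and
$\langle V^q\rangle^{1+1/q}\le\langle V^{q+1}\rangle$ then bounds each of them
independently of $\kappa$.

Define $|F|_q=\sup(1-\|r\|)^q\|F(n,r)\|$. The moment bounds,
Eq.~(\ref{apriori}) and Cauchy's estimate imply
\begin{equation}
|\langle F\rangle|\le C_q|F|_q,\qquad
|I_k[F]|\le C_q|F|_q/\kappa,\qquad
|N_1F|_{q+2}\le C_q\kappa|F|_q ,
\label{est}
\end{equation}
and likewise for $I'$ and $M_1$. The first two bounds improve by a factor
$\kappa$ if $F$ vanishes at $r=an$, that is, at $b=0$. To see this, write
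$F=hf(n,b)$ and set
\[
\tilde F=\frac h{2p}\int_0^1dt\;t^{\beta-1}f(n,tb),\qquad
\beta=\frac{p-k}{2p}\ge-\frac12 .
\]
By the Schwarz lemma, $\|f(n,tb)\|\le C_q\,t\,|F|_q(1-\|b\|)^{-q}$. The integral
thus converges, and $|\tilde F|_q\le C_q|F|_q$. Equation (\ref{fast}) gives
$(N_0-k)\tilde F=F$, so that
$I_k[F]=\langle\tilde F\rangle-I_k[N_1\tilde F]$ by Eq.~(\ref{dyn}), and
similarly for $I'$. The same construction with $\beta=0$ and without the factor
$h$ solves $M_0\tilde F=F$, and gives
$\langle F\rangle=-\langle M_1\tilde F\rangle$. Hence
\begin{equation}
|\langle F\rangle|\le C_q\kappa|F|_q,\qquad
|I_k[F]|+|I'_k[F]|\le C_q|F|_q\qquad\mbox{if }F(n,an)=0 .
\label{avg}
\end{equation}

It remains to evaluate a few functions at $r=an$, where $h=1$ and
$(1+2r\cdot\partial_r)h=(1+w)/(1-w)$. Let $n$ turn into $n'$ through an angle
$\theta$ while $r=an$ is held fixed, and put $U=n'n$. Then $h$ and $hn$ decrease
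by
\[
w\,\frac{1-U}{1-wU}\qquad\mbox{and}\qquad\frac{1-U}{1-wU}\,n ,
\]
respectively. The matrix $U$ has eigenvalues $e^{\pm i\theta}$, and the opposite
turn replaces it by $U^{-1}$. The average of the fraction over directions is
therefore the scalar
\[
{\rm Re}\,\frac{1-e^{i\theta}}{1-we^{i\theta}}
=\frac{(1+w)(1-\cos\theta)}{1-2w\cos\theta+w^2}.
\]
Comparing with Eqs.~(\ref{Lam}) and (\ref{gam}), we see that
$(N_1-i\gamma_m)h$ and $(N_1-i\gamma_s)(hn)$ vanish at $r=an$. Both functions
are of order $\kappa$. Equations (\ref{dyn}), (\ref{fast}) and (\ref{avg}) now
give
\begin{align*}
(p-k+i\gamma_m)\,I_k[h]&=\langle h\rangle+O(\kappa)=1+O(\kappa),\\
(p+k+i\gamma_s)\,I'_{-k}[hn]&=\langle hX\rangle+O(\kappa)=a+O(\kappa).
\end{align*}
The kernels satisfy $|K|_1\le1$ and $|K'|_1\le1$. A rotation by $\pi$ about
${\bf n}$ exchanges $X$ and $Y$, so the average of a function of $Y$ at fixed
$n$ is a scalar and equals that of the same function of $X$. It follows that
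$K(n,an)=\langle h\rangle/(1-w)$ and $K'(n,an)=\langle hX\rangle n/(1-w)$. By
Eq.~(\ref{avg}) we may then replace $K$ by $\langle h\rangle h/(1-w)$ and $K'$
by $\langle hX\rangle hn/(1-w)$ in Eq.~(\ref{GI}), with an error $O(1)$. Since
$\gamma_m,\gamma_s\ge\Gamma$, this proves Eq.~(\ref{two}).

These results are exact for the model of Eqs.~(\ref{H}) and (\ref{Lam}). The
model leaves out band curvature, the dynamics of the spins, and the amplitude
fluctuations of the Gaussian ensembles of Refs.~\cite{sad,sps}. It assumes that
the field is Markovian along the diagonal. This holds for two-dimensional
domains cut out by Poisson-distributed lines, with alternating signs or
independent directions, but it is an approximation for a thermal
two-dimensional magnet. The width test also assumes a two-valued lattice
distortion, because a charge density wave with a sliding phase is equivalent to
the easy-plane case. We present no new data, and our results do not conflict
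with the structural assignment in Bi2212~\cite{koitzsch,mans}.

In summary, we have solved a model of the shadow band on the zone diagonal to
all orders in the coupling, for magnetic and structural short-range order with
any correlation length. A rise of the shadow/main height ratio with binding
energy does not imply a magnetic origin. For resolved peaks, the excess width of
the shadow obeys the sharp bounds (\ref{bounds}), and its energy dependence
determines both the correlation length and the distribution of angles through
which the order parameter turns.

\begin{thebibliography}{99}
\bibitem{ks} A.P. Kampf and J.R. Schrieffer, Phys. Rev. B {\bf 42}, 7967 (1990).
\bibitem{aebi} P. Aebi et al., Phys. Rev. Lett. {\bf 72}, 2757 (1994).
\bibitem{larosa} S. La Rosa, R.J. Kelley, C. Kendziora, G. Margaritondo,
M. Onellion and A. Chubukov, ``Shadow bands in overdoped
Bi$_2$Sr$_2$CaCu$_2$O$_{8+x}$'', arXiv preprint (December 1995); see also
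S. La Rosa et al., Solid State Commun. {\bf 104}, 459 (1997).
\bibitem{chu} A.V. Chubukov, Phys. Rev. B {\bf 52}, R3840 (1995).
\bibitem{vilk} Y.M. Vilk, Phys. Rev. B {\bf 55}, 3870 (1997).
\bibitem{koitzsch} A. Koitzsch et al., Phys. Rev. B {\bf 69}, 220505(R) (2004).
\bibitem{mans} A. Mans et al., Phys. Rev. Lett. {\bf 96}, 107007 (2006).
\bibitem{lra} P.A. Lee, T.M. Rice and P.W. Anderson, Phys. Rev. Lett. {\bf 31},
462 (1973).
\bibitem{sad} M.V. Sadovskii, Sov. Phys. JETP {\bf 50}, 989 (1979).
\bibitem{sps} J. Schmalian, D. Pines and B. Stojkovi\'c, Phys. Rev. B {\bf 60},
667 (1999).
\bibitem{tch} O. Tchernyshyov, Phys. Rev. B {\bf 59}, 1358 (1999).
\bibitem{cdm} A. Comtet, J. Desbois and C. Monthus, Ann. Phys. (N.Y.) {\bf 239},
312 (1995).
\bibitem{bk} L. Bartosch and P. Kopietz, ``Classical phase fluctuations in
incommensurate Peierls chains'', cond-mat/0006347.
\bibitem{sfg} M. Steiner, M. Fabrizio and A.O. Gogolin, cond-mat/9706096.
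\bibitem{toy} L. Bartosch and P. Kopietz, ``Exactly solvable toy model for the
pseudogap state'', cond-mat/0006346.
\bibitem{mm} A.J. Millis and H. Monien, cond-mat/9907223; H. Monien, Phys. Rev.
Lett. {\bf 87}, 126402 (2001).
\bibitem{sad26} M.V. Sadovskii, arXiv:2611.01574.
\bibitem{hunt} G.A. Hunt, Trans. Amer. Math. Soc. {\bf 81}, 264 (1956).
\bibitem{halperin} B.I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).
\bibitem{ber} V.L. Berezinskii, Sov. Phys. JETP {\bf 38}, 620 (1974).
\bibitem{psv} G.C. Papanicolaou, D.W. Stroock and S.R.S. Varadhan, ``Martingale
approach to some limit theorems'', Duke Univ. Math. Ser. III (1977).
\end{thebibliography}
\end{document}
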